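\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Neutral two-flavor quark matter in a magnetic field: Crystalline pairing in place of the gapless and unpaired phases of the SU(2)$_\mathbf{f}$ NJL model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cold magnetized quark matter under compact star conditions is studied analytically in the mean field $SU(2)_f$ Nambu--Jona-Lasinio model, with a diquark condensate that may vary along the field. Keeping all Landau levels, we show that neither the gapless (g2SC) phase nor the unpaired phase is a local minimum, for any nonzero field, any attractive diquark coupling and any dressed mass. In the strong field limit of the chirally restored phase we obtain the neutral crystalline solution in closed form. It exists when the neutral 2SC phase would have $\delta\mu>2\Delta/\pi$, down to arbitrarily weak coupling, and it lies below all homogeneous phases and their mixtures. For $\delta\mu>(2/\pi+\pi/32)\Delta$ a crystal is favored even if electric and color neutrality are imposed at every point. In the same limit the neutral g2SC solution is a maximum already among homogeneous states.
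\end{abstract}

\maketitle

\section{Introduction}

The cores of magnetars may contain color superconducting quark matter in a very strong magnetic field. Such matter must be in $\beta$-equilibrium and carry no electric or color charge. For two flavors, these conditions separate the chemical potentials of the pairing quarks by an amount $2\delta\mu$ comparable to the gap $\Delta$. At zero field, lowering the diquark coupling $H$ then leads from the gapped 2SC phase to a gapless g2SC phase and finally to unpaired matter~\cite{SH}. The g2SC phase suffers from chromomagnetic and Higgs instabilities~\cite{HS,GHHR}, although stable gapless states exist at strong coupling~\cite{KRS}. Pairing of the Larkin--Ovchinnikov--Fulde--Ferrell (LOFF) type~\cite{LOFF,ABR} is a possible outcome. At zero field it has been studied with neutral plane waves~\cite{GHM} and, without neutrality, with soliton lattices~\cite{NB}. It occupies only a finite window of parameters.

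The phase diagram of neutral magnetized matter has been computed in the Nambu--Jona-Lasinio (NJL) model for constant condensates. Mandal and Jaikumar~\cite{MJ} found that the gap can vanish above a critical field. Coppola, Allen, Grunfeld and Scoccola~\cite{CAGS} used the magnetic field independent regularization (MFIR)~\cite{MFIR}, which is free of spurious oscillations. They obtained the diagrams for $H/G=0.75$ and $1$, where $G$ is the scalar coupling, and found g2SC regions in the first case. Smaller couplings were numerically out of reach. From the zero field results they expected a g2SC phase for $0.65\lesssim H/G\lesssim0.75$ and $\Delta=0$ below that range. Later work has refined the regularization~\cite{ADF} and has discussed gluon vortices, using the zero field form of the Meissner masses~\cite{YFFP,Feng}. The quark gap is constant in all these studies.

The aim of this work is to remove that restriction and to cover arbitrarily small $H$. We use two known ideas. The first is that Landau levels are one-dimensional and therefore perfectly nested. This has been exploited for electronic superconductors in the quantum limit~\cite{RT} and for modulated chiral condensates~\cite{FZK,CH,Deng}. The second is the exact kink crystal of one-dimensional superconductors~\cite{MN} and of the Gross--Neveu (GN) model~\cite{Thies}, whose relation to the LOFF phase is pointed out in Ref.~\cite{Thies}. Our contribution concerns neutral quark matter. We exclude the g2SC and unpaired phases at every nonzero field, solve the neutrality conditions for the crystal at strong field, and show that Coulomb forces of any strength cannot remove it below an explicit coupling.

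Section~\ref{SecII} sets up the model for a modulated gap. The results are derived in Sec.~\ref{SecIII} and summarized, with their limitations, in Sec.~\ref{SecIV}. Two calculations are left to the Appendices.

\section{The model and its regularization}\label{SecII}

\subsection{The thermodynamic potential for a modulated gap}

We use the model of Ref.~\cite{CAGS}. It contains free electrons and muons, and quarks described by
\begin{equation}
\mathcal L_q=\bar\psi\big[i\gamma^\nu\tilde D_\nu-m_c+\hat\mu\gamma^0\big]\psi
+G\big[(\bar\psi\psi)^2+(\bar\psi i\gamma_5\vec\tau\psi)^2\big]
+H(i\bar\psi^C\epsilon_f\epsilon_c^3\gamma_5\psi)(i\bar\psi\epsilon_f\epsilon_c^3\gamma_5\psi^C).
\end{equation}
The covariant derivative contains a constant rotated magnetic field along $z$, and we write $b=\tilde eB>0$. The rotated charges are $1/2$ for $ur,ug$, $-1/2$ for $dr,dg$, $1$ for $ub$ and $0$ for $db$. As in Ref.~\cite{CAGS}, they are used in all phases. At fixed quark chemical potential $\mu$, $\beta$-equilibrium leaves two free parameters, $\bar\mu$ and $\delta\mu$:
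\begin{equation}
\begin{gathered}
\mu_{ur}=\mu_{ug}=\bar\mu-\delta\mu,\qquad \mu_{dr}=\mu_{dg}=\bar\mu+\delta\mu,\\
\mu_{db}=3\mu-2\bar\mu,\qquad \mu_{ub}=\mu_{db}-2\delta\mu,\qquad \mu_e=2\delta\mu .
\end{gathered}\label{mus}
\end{equation}
We consider solutions in the physical range, where $\mu_e\ge0$ and the quark chemical potentials are positive.

We work at zero temperature in the mean field approximation, with a constant dressed mass $M$ and a gap $\Delta(z)$. The fields $d$ and $u^C$ have the same rotated charge and hence the same Landau levels, which $\Delta(z)$ does not mix. For each of the pairs $(dg,ur)$ and $(dr,ug)$, the level $k$ has the Nambu--Gorkov Hamiltonian
\begin{equation}
\mathcal H_k=\tau_3(h_k-\bar\mu)+\tau_1\,\mathrm{Re}\,\Delta(z)-\tau_2\,\mathrm{Im}\,\Delta(z)-\delta\mu,
\qquad h_k=-i\sigma_2\partial_z+m_k\sigma_3 .\label{Hk}
\end{equation}
Here $m_k=\sqrt{M^2+kb}$, and from now on $\tau_i$ act in Nambu--Gorkov space. The degeneracy per unit area is $\alpha_kb/4\pi$, with $\alpha_k=2-\delta_{k0}$. Thus
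\begin{equation}
\Omega=\frac{(M-m_c)^2}{4G}+\frac{\langle|\Delta|^2\rangle}{4H}
-\frac{b}{4\pi L}\sum_k\alpha_k\mathrm{Tr}\,|\mathcal H_k|-P_{ub}-P_{db}-P_{lep},\label{Omega}
\end{equation}
where $L$ is the length of the system, $\langle\cdot\rangle$ is the average over $z$, and the last three terms are free pressures. For constant $\Delta$ this is the potential of Ref.~\cite{CAGS}.

\subsection{Regularization and compact star conditions}

In the MFIR scheme one subtracts from the divergent sum in Eq.~(\ref{Omega}) the zero field contribution of the momenta $|\vec p\,|>\Lambda$, with $\Lambda$ above all Fermi momenta. This subtraction can be extended to modulated gaps in several ways. We require only the following property.

(R) In the second variation of $\Omega$, transitions between two states close to the Fermi level enter unmodified. The remaining terms add up to a function of the wave number that is bounded on bounded intervals.

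Property (R) says that the regulator acts only in the ultraviolet. It also holds for Pauli--Villars subtractions.

Color and electric neutrality are equivalent to
\begin{equation}
n_r\equiv n_{ur}+n_{dr}=n_{ub}+n_{db},\qquad n_{ub}-(n_{dr}-n_{ur})=n_{lep},\label{neut}
\end{equation}
where $n_{lep}=n_e+n_\mu$ and the green densities equal the red ones. On average these are the conditions $\partial\Omega/\partial\bar\mu=\partial\Omega/\partial\delta\mu=0$. We take the corresponding charge susceptibility matrix to be invertible, as it is in matter that screens both charges. Neutral states are compared through $F$, the energy density minus $\mu$ times the quark density. For a neutral solution, $F=\Omega$.

\subsection{The strong field limit}\label{strong}

In Secs.~\ref{homog}--\ref{local} we consider the chirally restored phase, with $m_c=M=m_e=0$, at fields $b>\mu_{dr}^2$. The red and green quarks then populate only the lowest Landau level (LLL).

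In the LLL, $\sigma_2=\pm1$ is conserved. The phase $\exp(\pm i\int\bar\mu\,dz)$ removes $\bar\mu$ from $\mathcal H_0$, even if $\bar\mu$ depends on $z$, and leaves only the usual anomaly term $-b\langle\bar\mu^2\rangle/2\pi^2$ in $\Omega$. For real $\Delta(z)$, what remains is two copies of $D-\delta\mu$, where $D=-i\tau_3\partial_z+\tau_1\Delta(z)$ is the GN Hamiltonian. The dispersion relation is linear, so no expansion in $\delta\mu/\bar\mu$ is involved.

The empty levels $k\ge1$ and the subtraction term can be expanded in $\Delta$ and its gradients. We keep the term proportional to $\langle\Delta^2\rangle$. It combines with $1/4H$ and the LLL cutoff into a scale $\Delta_0$, which is the gap of the 2SC solution. For MFIR, Appendix~\ref{AppA} gives
\begin{equation}
\ln\frac{2\pi\Delta_0^2}{b}=\frac4b\left[\Lambda^2-\frac{\pi^2}{4H}
+\bar\mu^2\left(\ln\frac{4(\Lambda^2-\bar\mu^2)}{b}+\gamma_E-2\right)\right]
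+4\sum_{k\ge1}\left[\varphi\!\left(\frac{\bar\mu^2}{kb}\right)-\frac{\bar\mu^2}{kb}\right],\label{D0}
\end{equation}
where $\varphi(t)=\sqrt{t/(1-t)}\,\arcsin\sqrt t$. The scale $\Delta_0$ increases with $H$ and is positive for all $H>0$.

By the strong field limit we mean that the higher terms of this expansion are dropped and that $\Delta_0$ is treated as a constant, evaluated at the $\bar\mu$ of the 2SC solution. The dropped terms are of relative order $\Delta_0^2/b$ and $\mu_e^2/b$. They vanish for $\mu^2/b\to0$ at fixed $\Delta_0/\mu$, as does the dependence of $\Delta_0$ on $\bar\mu$.

In this limit we measure potentials and densities in units of $b/2\pi^2$. Up to a constant,
\begin{equation}
\Omega=w[\Delta;\delta\mu]-\bar\mu^2-P_{ub}-P_{db}-P_{lep}.\label{OmegaS}
\end{equation}
Here $w$ is $2\pi$ times the renormalized GN potential per flavor, with vacuum mass $\Delta_0$ and chemical potential $\delta\mu$. The red quark densities are $n_r=\bar\mu$ and
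\begin{equation}
\rho\equiv\langle n_{dr}-n_{ur}\rangle=-\tfrac12\,\partial w/\partial\delta\mu .
\end{equation}

Color neutrality is solved by defining
\begin{equation}
U(\delta\mu)=\min_{\bar\mu}\big[\bar\mu^2+P_{ub}+P_{db}+P_{lep}\big],
\end{equation}
so that $\Omega=w-U$. Electric neutrality becomes
\begin{equation}
2\rho+U'(\delta\mu)=0,\qquad U'=2(n_{lep}-n_{ub}).\label{neutS}
\end{equation}
The LLL pressures of $ub$ quarks and electrons are $\mu_{ub}^2/2$ and $\mu_e^2/2$. By Eq.~(\ref{mus}),
\begin{equation}
\bar\mu^2+\tfrac12\mu_{ub}^2+\tfrac12\mu_e^2
=3\big(\bar\mu-\mu+\tfrac23\delta\mu\big)^2+\tfrac83\delta\mu^2-2\mu\,\delta\mu+\tfrac32\mu^2 .
\end{equation}
All other contributions to the pressures are convex, and minimizing over $\bar\mu$ preserves convexity. Hence $U-\frac83\delta\mu^2$ is convex, that is,
\begin{equation}
U''\ge16/3.\label{convex}
\end{equation}
Since $U'(0)<0$, the function $U$ has a unique minimum $U_*$ at some $\delta\mu_*>0$. This is the mismatch of the neutral gapped phase, in which $\rho=0$. It does not depend on $H$. With $\mu_e=2\delta\mu_*$, Eq.~(\ref{neut}) gives it in parametric form:
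\begin{equation}
\mu_{ub}=\mu_e+\Theta(\mu_e-m_\mu)\sqrt{\mu_e^2-m_\mu^2},\qquad
\bar\mu=\mu_{ub}+\frac{2(\mu_{ub}+\mu_e)^3}{3b},\qquad 3\mu=2\bar\mu+\mu_{ub}+\mu_e .\label{star}
\end{equation}

\section{Analytical Results}\label{SecIII}

\subsection{Gapless and unpaired phases at arbitrary magnetic field}\label{nogo}

In this subsection we use the full potential (\ref{Omega}), with all Landau levels and any $M$. We show the following.

\emph{For every $b>0$ and $H>0$, a neutral homogeneous solution in which the red and green quasiparticles have a Fermi surface is not a local minimum of $F$. This includes the g2SC phase and unpaired matter of nonzero density.}

For constant real $\Delta\ge0$, the only branches of $\mathcal H_k$ that can cross zero are
\begin{equation}
\lambda_k(p)=\sqrt{(\omega_k-\bar\mu)^2+\Delta^2}-\delta\mu,\qquad \omega_k=\sqrt{p^2+m_k^2}.
\end{equation}
There is a Fermi surface when $\lambda_0$ takes negative values. In that case $s=\sqrt{\delta\mu^2-\Delta^2}>0$ and $\bar\mu+s>M$. The zeros lie at $\omega_k=\omega_\pm\equiv\bar\mu\pm s$, that is, at $|p|=p_\pm=\sqrt{\omega_\pm^2-m_k^2}$. We distinguish case (i), $\omega_->M$, from case (ii), $\omega_-\le M$.

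Neutral unpaired matter always belongs to case (i). Indeed, Eq.~(\ref{neut}) implies $2n_{ur}=n_{db}+n_{lep}$. If $n_{ur}=0$, then $n_{db}=0$, so $n_{ub}=0$ because $\mu_{ub}\le\mu_{db}$, and all densities vanish. If $\delta\mu=0$, then $n_{ub}=0$, so $n_{db}=0$, and again all densities vanish. Thus $s=\delta\mu>0$ and $\omega_-=\mu_{ur}>M$.

We add to $\Delta$ a modulation of amplitude $\eta$ and wave number $q$, which changes $\mathcal H_k$ by an operator $\mathcal V$. We choose $q$ so that neither $q$ nor $2q$ is one of the finitely many differences of Fermi momenta. At fixed chemical potentials, second order perturbation theory gives
\begin{equation}
\delta\Omega=\frac{\eta^2}{8H}-\frac{b}{2\pi L}\sum_k\alpha_k
\sum_{\lambda_i<0<\lambda_j}\frac{|\mathcal V_{ji}|^2}{\lambda_j-\lambda_i},\label{second}
\end{equation}
where $i,j$ label the eigenstates of $\mathcal H_k$. Every transition lowers $\Omega$. By (R), we obtain an upper bound by keeping any subset of the transitions near the Fermi level and adding a bounded term.

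In case (i), take any level with $m_k<\omega_-$; the LLL is always one. We use the modulation
\begin{equation}
\Delta(z)=\Delta+i\eta\cos qz,\qquad q\ \text{close to}\ q_k=p_+-p_- ,\label{mode}
\end{equation}
for which $\mathcal V=-\eta\tau_2\cos qz$. The slopes of $\lambda_k$ at $p_\pm$ are $\pm u_\pm$, with $u_\pm=sp_\pm/(\delta\mu\,\omega_\pm)$. They have opposite signs, so these two Fermi points are nested.

The eigenvectors at $p_\pm$ are products of a Nambu--Gorkov spinor polarized along $(\Delta,0,\pm s)/\delta\mu$ and a Dirac spinor polarized along $(0,p_\pm,m_k)/\omega_\pm$. The squared matrix element of $\tau_2$ between them is
\begin{equation}
T=\frac{s^2}{\delta\mu^2}\,\frac{\omega_+\omega_-+p_+p_-+m_k^2}{2\omega_+\omega_-}.
\end{equation}
Using $(\omega_+\omega_-+p_+p_-+m_k^2)(p_++p_-)=(p_+\omega_-+p_-\omega_+)(\omega_++\omega_-)$ and $p_+^2-p_-^2=2s(\omega_++\omega_-)$, we find
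\begin{equation}
\frac{T}{u_++u_-}=\frac{s}{2\delta\mu}\,\frac{\omega_++\omega_-}{p_++p_-}=\frac{q_k}{4\delta\mu}.
\end{equation}

Let $\delta=q-q_k$. The modulation couples the momenta $p_++t$ and $p_-+t-\delta$, whose energies are $u_+t$ and $-u_-(t-\delta)$ to first order. Exactly one of the two states is occupied when $t$ lies outside the interval between $0$ and $\delta$. Integrating with measure $dt/2\pi$ on both sides of that interval, these transitions contribute
\[
\frac{\eta^2}{4}\,\frac{T}{\pi(u_++u_-)}\,\ln\frac{\bar\mu}{|\delta|}
\]
per unit length to the inner sum in Eq.~(\ref{second}), up to bounded terms. The points $-p_\pm$ contribute the same amount. Therefore
\begin{equation}
\frac{\delta\Omega}{\eta^2}\le\frac1{8H}+C-\frac{\alpha_k\,b\,q_k}{16\pi^2\delta\mu}\,\ln\frac{\bar\mu}{|q-q_k|},\label{log}
\end{equation}
with $C$ independent of $q$ near $q_k$. The right hand side is negative when $q$ is close enough to $q_k$.

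Neutrality cannot undo this gain. The operator $h_k$ is real, so complex conjugation shows that $\Omega$ is invariant under $\Delta(z)\to\Delta^*(z)$, even for $z$-dependent chemical potentials. For the mode (\ref{mode}), all local densities are therefore even in $\eta$ and change only at order $\eta^2$. Their averages are restored by shifts of order $\eta^2$ in $\bar\mu$ and $\delta\mu$. Since $\Omega$ is stationary in these variables, the cost is of order $\eta^4$. The electric and color Coulomb energies of the remaining modulation are also of order $\eta^4$, whatever the gauge couplings.

In case (ii) we have $\Delta>0$ and $M\ge\omega_->0$. We take $\Delta(z)=\Delta+\eta\cos qz$, with $q$ close to the LLL value of $2p_+$. The points $\pm p_+$ have slopes $\pm u_+$, and the squared matrix element of $\tau_1$ between them is $(\Delta M/\delta\mu\,\omega_+)^2>0$. The same integral gives $\delta\Omega/\eta^2\to-\infty$ as $q\to2p_+$. Average neutrality again costs only $O(\eta^4)$, which completes the derivation. Unlike the mode (\ref{mode}), this one carries a first order charge modulation, so in case (ii) we make no claim about Coulomb effects.

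It follows that all the g2SC regions of Ref.~\cite{CAGS} are unstable. The $\Delta=0$ phase expected there for $H/G\lesssim0.65$ does not occur, and there is no critical field above which dense matter is unpaired. Only the vacuum and gapped 2SC states remain as candidates for homogeneous phases.

The gapped states require a sizable gap at any field. For $M=0$, let $n(x)=(b/2\pi^2)\sum_k\alpha_k\,\mathrm{Re}\sqrt{x^2-2kb}$ be the density of a massless species of unit charge. Since $n(x)/x$ is nondecreasing, Eq.~(\ref{neut}) with $n_{dr}=n_{ur}$ gives
\[
n(\mu_{ub})=n_{lep}\le2n(\mu_e)\le n(2\mu_e).
\]
Hence $\mu_{ub}\le2\mu_e$, which means $\delta\mu\ge\mu_{db}/6$. Every neutral homogeneous solution with $M=0$ and $\Delta<\mu_{db}/6$ is thus gapless, and so unstable.

The size of the effect at weak coupling can be estimated by cutting off the logarithm in Eq.~(\ref{log}) at $|q-q_k|\sim\eta$. This gives $\ln(\bar\mu/\eta)\simeq2\pi^2\delta\mu/(\alpha_kq_kbH)$. The estimate is not used below, but it indicates that the modulation of unpaired matter is exponentially small at weak fields. We therefore turn to strong fields.

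\subsection{Homogeneous phases at strong field}\label{homog}

For constant $\Delta$ the GN potential is
\begin{equation}
w=\begin{cases}
\Delta^2\left(\ln\dfrac{\Delta}{\Delta_0}-\dfrac12\right), & \Delta\ge\delta\mu,\\[3mm]
\Delta^2\left(\ln\dfrac{\delta\mu+s}{\Delta_0}-\dfrac12\right)-s\,\delta\mu, & \Delta<\delta\mu,
\end{cases}\label{whom}
\end{equation}
with $\rho=0$ in the first line and $\rho=s$ in the second. The potential of neutral matter is $V(\Delta)=\max_{\delta\mu}(w-U)$. At zero field, neutrality turns the gapless solution into a minimum of $V$~\cite{SH}. Here it does not.

\emph{In the strong field limit, any neutral g2SC solution is a local maximum of $V$.}

For $\Delta\ge\delta\mu_*$, neutrality gives $\delta\mu=\delta\mu_*$ and the state is gapped. For $\Delta<\delta\mu_*$ it gives $s=-U'(\delta\mu)/2$. By Eq.~(\ref{convex}), $ds/d\delta\mu\le-8/3$ along this curve. Thus $\Delta^2=\delta\mu^2-s^2$ increases with $\delta\mu$, while $\delta\mu+s$ decreases. Consequently
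\begin{equation}
\frac{dV}{d\Delta^2}=\ln\frac{\delta\mu+s}{\Delta_0}
\end{equation}
is strictly decreasing in $\Delta^2$ throughout the gapless range, which proves the statement.

The homogeneous minimum is therefore either the unpaired state or the gapped state $\Delta=\Delta_0$. Their potentials are
\begin{equation}
F_N=-\min_{\delta\mu}\big[\delta\mu^2+U(\delta\mu)\big],\qquad F_{2SC}=-\tfrac12\Delta_0^2-U_* .\label{FN}
\end{equation}
They cross at $\Delta_0^2=2\min(\delta\mu^2+U-U_*)$. Since $U-U_*\ge\frac83(\delta\mu-\delta\mu_*)^2$, this value lies between $\frac{16}{11}\delta\mu_*^2$ and $2\delta\mu_*^2$. Even for constant gaps, the g2SC window anticipated in Ref.~\cite{CAGS} is thus replaced at strong field by a single first order transition.

\subsection{The neutral crystal and its phase boundary}\label{crystal}

We use the following result of Ref.~\cite{Thies}, Eqs.~(27)--(29) and Appendix. Let $\mathbf K$ and $\mathbf E$ be the complete elliptic integrals of modulus $\kappa\in(0,1)$, and set $\kappa'=\sqrt{1-\kappa^2}$ and $A=\Delta_0/\kappa$. The profile
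\begin{equation}
\Delta(z)=A\,S(Az),\qquad S(\xi)=\kappa^2\,\frac{\mathrm{sn}\,\xi\ \mathrm{cn}\,\xi}{\mathrm{dn}\,\xi},\label{profile}
\end{equation}
solves the GN gap equation when the Fermi level lies in the spectral gap $(A\kappa',A)$ of $D$. Its period is $\pi/\rho$. In our normalization, its density and its energy $\mathcal E=w+2\rho\,\delta\mu$ are
\begin{equation}
\rho=\frac{\pi A}{2\mathbf K},\qquad \mathcal E=A^2\left(\frac{\kappa^2}{2}-1+\frac{2\mathbf E}{\mathbf K}\right).\label{rhoE}
\end{equation}
Optimizing the period, $2\delta\mu=d\mathcal E/d\rho$, gives
\begin{equation}
\delta\mu=\frac{2A\mathbf E}{\pi},\qquad w_{cr}=-A^2\left(1-\frac{\kappa^2}2\right).\label{wcr}
\end{equation}
The number $2\mathbf E/\pi$ is the angular average of $f(\theta)=\sqrt{1-\kappa^2\sin^2\theta}$. It lies between $\kappa'$ and $1$, so $\delta\mu$ is indeed in the spectral gap. The red and green quasiparticles have no Fermi surface, and the mechanism of Sec.~\ref{nogo} no longer acts on them.

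\emph{The family (\ref{profile})--(\ref{wcr}) contains a neutral solution if and only if}
\begin{equation}
\Delta_0<\frac\pi2\,\delta\mu_* .\label{crit}
\end{equation}
\emph{This solution is unique. It has lower $F$ than every neutral homogeneous state of the potential (\ref{OmegaS}), and than every neutral mixture of homogeneous states.}

The neutrality condition (\ref{neutS}) reads
\begin{equation}
\frac{\pi\Delta_0}{\kappa\mathbf K}+U'\!\left(\frac{2\Delta_0\mathbf E}{\pi\kappa}\right)=0.\label{kappa}
\end{equation}
Both $1/(\kappa\mathbf K)$ and $\mathbf E/\kappa$ decrease with $\kappa$, and $U'$ is increasing. The left hand side therefore decreases continuously and strictly, from $+\infty$ at $\kappa\to0$ to $U'(2\Delta_0/\pi)$ at $\kappa\to1$. It has exactly one zero if this last value is negative, and none otherwise. This is condition (\ref{crit}).

Next we compare potentials at the $\delta\mu$ of this solution. The function (\ref{whom}) is concave in $\Delta^2$ for $\Delta\le\delta\mu$, equals $-\delta\mu^2$ at $\Delta=0$, and is at least $-\Delta_0^2/2$ for $\Delta\ge\delta\mu$. Hence $w\ge\min(-\delta\mu^2,-\Delta_0^2/2)$ for every constant gap. Equation~(\ref{wcr}) gives
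\begin{equation}
w_{cr}+\tfrac12\Delta_0^2=-A^2\kappa'^2<0,\qquad w_{cr}+\delta\mu^2=-A^2\,\mathrm{Var}f<0,
\end{equation}
where $\mathrm{Var}f=1-\kappa^2/2-(2\mathbf E/\pi)^2$ is the variance of $f$. At the chemical potentials of the crystal, every homogeneous state thus has a larger $\Omega$. For a neutral state or mixture, $F$ may be evaluated with these same chemical potentials, because the charges they multiply add up to zero. This proves the statement.

At equality in Eq.~(\ref{crit}), $\kappa\to1$ and the crystal dissolves into infinitely separated walls $\Delta_0\tanh\Delta_0z$. The transition to the 2SC phase is continuous. Setting $\Delta_0=\pi\mu_e/4$ in Eq.~(\ref{D0}) and using Eq.~(\ref{star}) gives the phase boundary explicitly, with $\mu$ and $H$ as functions of $b$ and $\mu_e$. The crystal extends from this boundary down to $H\to0$, where it becomes a sine wave of amplitude $\Delta_0^2/2\delta\mu$.

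The solution is especially simple for $m_\mu^2\ll\mu^2\ll b$. There $U=(3\mu-2\delta\mu)^2/6+4\delta\mu^2$, so that $\delta\mu_*=3\mu/14$, and Eq.~(\ref{kappa}) becomes
\begin{equation}
\frac{\mu}{\Delta_0}=\frac1\kappa\left(\frac{\pi}{2\mathbf K}+\frac{28\,\mathbf E}{3\pi}\right).
\end{equation}
The crystal then exists for $\mu>28\Delta_0/3\pi$.

As an illustration, take Set~1 of Ref.~\cite{CAGS}, with $\Lambda=621$~MeV and $G\Lambda^2=2.21$, at $\mu=360$~MeV and $b=0.4$~GeV$^2$. Equation~(\ref{star}) gives $\delta\mu_*\simeq73$~MeV and $\bar\mu\simeq345$~MeV, and the boundary lies at $H/G\simeq0.80$. For the standard ratio $H/G=0.75$, Eq.~(\ref{D0}) gives $\Delta_0\simeq96$~MeV, below the critical value of $114$~MeV. This point, assigned to the 2SC phase in Ref.~\cite{CAGS}, is a crystal with amplitude $A(1-\kappa')\simeq80$~MeV. At $H/G=0.65$ the amplitude is still about $30$~MeV. These are leading order values in the chiral limit, with $\Delta_0^2/b\lesssim0.03$ and $\mu_e^2/b\simeq0.05$.

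\subsection{Local neutrality}\label{local}

The crystal is neutral only on average, since its excess of $d$ quarks accumulates at the zeros of $\Delta(z)$. The associated Coulomb energy is not contained in Eq.~(\ref{Omega}). We now show that it cannot remove the crystalline region.

\emph{In the strong field limit, suppose that}
\begin{equation}
\delta\mu_*>\left(\frac2\pi+\frac\pi{32}\right)\Delta_0\simeq0.735\,\Delta_0 .\label{critloc}
\end{equation}
\emph{Then there is a crystalline state whose electric and color charge densities vanish at every point, and whose $F$ is lower than that of every neutral homogeneous state.}

We construct a trial state for each $\rho>0$. Start from the crystal (\ref{profile}) with mean asymmetry $\rho$, and choose uniform densities $n_r$, $n_{ub}$, $n_{db}$ and $n_{lep}$ that neutralize it on average at the least cost. This gives $F=\mathcal E(\rho)+W(\rho)$, with the Legendre transform
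\begin{equation}
W(\rho)=\max_{x}\big[-2\rho x-U(x)\big].
\end{equation}
A uniform $n_r$ is compatible with the crystal. Its modulation would be the $\tau_3$ density of $D$, that is, the GN current, which vanishes for real $\Delta(z)$. The only modulated density is therefore $n_{dr}-n_{ur}=\rho+\delta\rho(z)$.

Now apply opposite $z$-dependent phases to the right and left movers in the LLL. We do this separately for the electrons, for the $ub$ quarks, and for the four paired species together. The diquark condensate is unchanged, because each pair contains one right mover and one left mover, and so is $\delta\rho(z)$. By the anomaly, the transformation produces arbitrary zero mean modulations $\delta n_e$, $\delta n_{ub}$ and $\delta n_r$. Their energy cost is exactly quadratic. It is the Legendre transform of the pressures $\mu_e^2/2$, $\mu_{ub}^2/2$ and $\bar\mu^2$, namely $\langle\frac12\delta n_e^2+\frac12\delta n_{ub}^2+\delta n_r^2\rangle$. The choice
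\begin{equation}
\delta n_e=-\tfrac34\,\delta\rho,\qquad \delta n_{ub}=\delta n_r=\tfrac14\,\delta\rho
\end{equation}
satisfies both conditions (\ref{neut}) at every point. The resulting state has no Coulomb energy, and
\begin{equation}
F_{loc}(\rho)=\mathcal E(\rho)+W(\rho)+\tfrac38\langle\delta\rho^2\rangle .
\end{equation}

We first compare it with unpaired matter. By Eq.~(\ref{FN}), $F_N=\rho_N^2+W(\rho_N)$, where $\rho_N$ solves $2\rho_N+U'(\rho_N)=0$. Appendix~\ref{AppB} shows that, for all $\kappa\in(0,1)$,
\begin{equation}
0<\langle\delta\rho^2\rangle\le\frac{\pi^2}{4}\big[\rho^2-\mathcal E(\rho)\big].\label{var}
\end{equation}
Since $3\pi^2/32<1$, it follows that $F_{loc}(\rho_N)<F_N$ at every coupling.

To compare with the 2SC state we let $\rho\to0$. Equation~(\ref{rhoE}) gives $\mathcal E=-\Delta_0^2/2+4\Delta_0\rho/\pi+o(\rho)$. Moreover, $W=-U_*-2\rho\,\delta\mu_*+o(\rho)$ and, by Appendix~\ref{AppB}, $\langle\delta\rho^2\rangle=\pi\Delta_0\rho/6+o(\rho)$. Hence
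\begin{equation}
F_{loc}-F_{2SC}=2\rho\left[\left(\frac2\pi+\frac\pi{32}\right)\Delta_0-\delta\mu_*\right]+o(\rho),
\end{equation}
which is negative for small $\rho$ under condition (\ref{critloc}). The better of these two trial states lies below both $F_N$ and $F_{2SC}$. By Sec.~\ref{homog}, it lies below all neutral homogeneous states.

In the example above, condition (\ref{critloc}) corresponds to $H/G\lesssim0.76$. Arbitrarily strong Coulomb forces can thus lower the critical ratio from about $0.80$ to no less than about $0.76$.

\section{Summary and Conclusions}\label{SecIV}

We have studied neutral magnetized two-flavor quark matter in the NJL model, allowing the diquark condensate to vary along the field. At every nonzero field the g2SC and unpaired phases are unstable, independently of the couplings and of the details of the ultraviolet regularization. The sequence 2SC, g2SC, unpaired matter, known at zero field and expected to persist in Ref.~\cite{CAGS}, therefore does not survive.

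In the strong field limit we obtained the neutral crystal and its boundary with the 2SC phase in closed form. The crystal covers all couplings below the one at which $\delta\mu_*/\Delta_0=2/\pi$. Pointwise neutrality raises this threshold to at most $2/\pi+\pi/32$. For the parameters considered, the leading order formulas place the standard ratio $H/G=0.75$ in the crystalline region.

These results hold in the mean field approximation, at zero temperature and in a fixed rotated field. At intermediate fields we have established the instability but have not determined the final state. At strong field we have shown that the crystal is self-consistent and lies below the chirally restored homogeneous states and their mixtures. We have not proved that it is optimal among all condensates, although the Bethe ansatz identifies it as the ground state of the one-dimensional GN problem~\cite{MSWZ}. Its competition with modulated chiral condensates~\cite{FZK} and with gluon vortices~\cite{YFFP,Feng} remains to be studied.

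\appendix

\section{The gap scale in the MFIR scheme}\label{AppA}

For $M=0$, let $E^\pm=\sqrt{(\omega\pm\bar\mu)^2+\Delta^2}$, with $\omega=\omega_k$ in a Landau level and $\omega=|\vec p\,|$ at zero field. The MFIR gap equation of the gapped phase is
\begin{equation}
\frac{\pi^2}{4H}=\frac b8\sum_{k=0}^N\alpha_k\int dp_z\sum_\pm\frac1{E^\pm}
-\int_{|\vec p\,|>\Lambda}\frac{d^3p}{4\pi}\sum_\pm\frac1{E^\pm}.
\end{equation}
Both terms are restricted to $|p_z|<P$, and the second also to $p_\perp^2<R^2=(N+\frac12)b$. We take $P\to\infty$ and then $N\to\infty$.

The LLL contributes $(b/2)\ln(2P/\Delta)$. In all other terms the strong field limit sets $\Delta=0$, so that $\sum_\pm1/E^\pm=2/\omega+2\bar\mu^2/[\omega(\omega^2-\bar\mu^2)]$. A level $k\ge1$ then gives
\begin{equation}
b\left[\ln\frac{2P}{\sqrt{kb}}+\varphi\!\left(\frac{\bar\mu^2}{kb}\right)\right],
\end{equation}
and the subtracted integral equals
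\begin{equation}
R^2\ln\frac{2P}{R}+\frac{R^2}2-\Lambda^2+\bar\mu^2\left[\ln\frac{R^2}{4(\Lambda^2-\bar\mu^2)}+2\right]+o(1).
\end{equation}
The cutoff $P$ cancels. By Stirling's formula, the terms independent of $\bar\mu$ add up to $\Lambda^2-(b/4)\ln(2\pi\Delta^2/b)$. In the remaining terms we use $\varphi(t)=t+O(t^2)$ and $\sum_{k\le N}1/k=\ln N+\gamma_E+o(1)$. Solving for $\Delta$ gives Eq.~(\ref{D0}).

\section{The density modulation of the crystal}\label{AppB}

We measure the eigenvalues $\lambda$ of $D$ in units of $A$. The operator $D^2$ splits into two Lam\'e operators, with potentials $S^2-S'=1+\kappa'^2-2\,\mathrm{dn}^2\xi$ and $S^2+S'=1+\kappa'^2-2\,\mathrm{dn}^2(\xi+\mathbf K)$. Thus
\begin{equation}
S^2=1+\kappa'^2-2g,\qquad g(\xi)=\frac12\left(\mathrm{dn}^2\xi+\frac{\kappa'^2}{\mathrm{dn}^2\xi}\right),
\end{equation}
and $g\ge\kappa'$ implies $0\le S^2\le(1-\kappa')^2$.

The Bloch functions of the first Lam\'e operator have squared modulus proportional to $|\lambda^2-\mathrm{dn}^2\xi|$, and those of the second are shifted by $\mathbf K$. Together with the known dispersion relation~\cite{Thies,WW}, this gives the local density of states of $D$ inside the bands,
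\begin{equation}
\frac{|\lambda^2-g(\xi)|}{\pi\sqrt{(\kappa'^2-\lambda^2)(1-\lambda^2)}}.
\end{equation}
The states with $\lambda<0$ produce no modulation, by completeness and the symmetry $\lambda\to-\lambda$. The local asymmetry is $\pi A$ times the integral over the filled band $0<\lambda<\kappa'$. With $\mathbf K'=\mathbf K(\kappa')$ we get
\begin{equation}
\delta\rho=A\mathbf K'\,(g-\langle g\rangle)=-\tfrac12A\mathbf K'\,(S^2-\langle S^2\rangle).\label{drho}
\end{equation}

For $\kappa\to1$ we have $\mathbf K'\to\pi/2$, and $1-S^2$ becomes one $\mathrm{sech}^2\xi$ peak per interval of length $\mathbf K$. Then $\langle\delta\rho^2\rangle\simeq(\pi^2\Delta_0^2/16)\cdot4/(3\mathbf K)=\pi\Delta_0\rho/6$, as used in Sec.~\ref{local}.

For general $\kappa$, the variance of $S^2$ is at most one quarter of its squared range, and $\mathbf K'\le\pi/2\kappa$. Hence
\begin{equation}
\langle\delta\rho^2\rangle\le\frac{\pi^2A^2(1-\kappa')^4}{64\kappa^2}
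=\frac{\pi^2A^2\kappa^4}{64}\,\frac{1-\kappa'}{(1+\kappa')^3}.\label{up}
\end{equation}
On the other hand, completing the square in Eq.~(\ref{rhoE}) gives
\begin{equation}
\frac{\rho^2-\mathcal E}{A^2}=\left(\frac{\pi}{2\mathbf K}-\frac{2\mathbf E}{\pi}\right)^2+\mathrm{Var}f .
\end{equation}
Write $f^2=a+c\cos\phi$, with $\phi=2\theta$, $a=(1+\kappa'^2)/2$ and $c=\kappa^2/2$, and denote the average over $\phi$ by a bar. An integration by parts, followed by Jensen's inequality with weight $2\sin^2\phi$, gives
\[
\overline{f\cos\phi}=\frac c2\,\overline{\sin^2\phi/f}\ge\frac{c}{4\sqrt a}.
\]
By the Cauchy--Schwarz inequality, $\mathrm{Var}f\ge2\,(\overline{f\cos\phi})^2\ge c^2/8a$. Therefore
\begin{equation}
\rho^2-\mathcal E\ge\frac{A^2\kappa^4}{16(1+\kappa'^2)}.\label{low}
\end{equation}
Since $(1-\kappa')(1+\kappa'^2)\le(1+\kappa')^3$, Eqs.~(\ref{up}) and (\ref{low}) imply Eq.~(\ref{var}).

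\end{document}
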